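\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathbf m}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Dense point spectrum and failure of the limiting absorption principle in a perforated plane with a corner inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet Laplacian and Schr\"odinger operators in planar media which are double-periodic inside a quadrant and periodic along its two sides. One expects a local source to radiate at pass-band frequencies, and the limiting absorption principle to hold away from a small set of thresholds. We show that both expectations are false for a class of media defined without symmetry or smoothness assumptions. A segment of a pass band contains a Cantor set $D$, of nearly full measure, which carries no absolutely continuous spectrum. At almost every frequency in $D$, every compactly supported source generates an exponentially decaying field. After a typical small change of the potential along one side and near the vertex, embedded eigenvalues are dense in $D$. The limiting absorption principle fails near every point of $D$. The last statement also holds for the Dirichlet Laplacian in a connected double-periodic perforated plane with two non-parallel semi-infinite inclusions.
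\end{abstract}

\section{Introduction}

\subsection{Formulation of problems}\label{s11}

Let $\varpi=(0,1)\times(-\frac14,\frac34)$, and let $\varpi(k,m)$ be the translate of this cell by $(k,m)\in\Z^2$. Take a small $\varepsilon>0$ and two smooth convex holes, $\overline\omega\subset(0,1)\times(\frac14,\frac34)$ and $\overline{\omega'}\subset\varpi$, each covering its rectangle up to area $\varepsilon/4$. Removing a copy of $\overline\omega$ from every cell, we get a double-periodic perforated plane $\Omega^\circ$. It consists of the channels
\[
S_m=\R\times(m-\tfrac14,m+\tfrac14),\qquad m\in\Z,
\]
joined by narrow necks. The set $\mathcal Q=\{(k,m)\in\Z^2:-m\le k<m\}$ is a lattice version of the quadrant $x_2>|x_1|$. We consider the problem
\begin{equation}\label{P}
-\Delta u+Vu-\lambda u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
with three examples in mind.

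\begin{itemize}
\item[(a)] \emph{A corner inclusion.} Here $V=0$, and $\Omega$ is the plane with the hole $\omega$ in the cells indexed by $\mathcal Q$ and the hole $\omega'$ in all other cells.
\item[(b)] \emph{Two semi-infinite inclusions.} Here $V=0$, and $\Omega$ is $\Omega^\circ$ without the closed cells $\overline{\varpi(k,m)}$, $m\ge3$, $k\in\{m,m+1,-m-1,-m-2\}$. These cells form two walls which do not meet, so $\Omega$ is connected.
\item[(c)] \emph{A quarter of a crystal.} Here $\Omega=\R^2$ and $V(x)=\varepsilon^{-1}\prod_{(k,m)\in\mathcal Q}(1-\eta(x_1-k,x_2-m))$. The smooth function $0\le\eta\le1$ equals $1$ on $[0,1]\times[-\frac14,\frac14]$ and vanishes outside a sufficiently thin neighbourhood of this rectangle.
\end{itemize}

To treat them together, we call a \emph{medium} a pair $\M=(\Omega,V)$, where $\Omega\subset\R^2$ is open and $V\ge0$ is bounded and measurable. The operator $A=-\Delta+V$ is defined by its form on $H^1_0(\Omega)$. Put $c_1=1$, $c_2=-1$, $b_j=(c_j,1)$ and
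\[
G^\circ=\bigcup_m S_m,\qquad G^j=\bigcup_m\{x\in S_m:c_jx_1<m\},\qquad G^\bullet=G^1\cap G^2 .
\]
A medium is \emph{$\varepsilon$-close} to one of these sets $G$ if $G\subset\Omega$, $V\le\varepsilon$ on $G$, and the set $\{x\in\Omega\setminus G:V(x)<1/\varepsilon\}$ has area at most $\varepsilon$ in each square $\square_\m=\m+(-\frac12,\frac12)^2$, $\m\in\Z^2$. A medium $\M^\bullet$ is an \emph{$\varepsilon$-corner} if there are media $\M^\circ,\M^1,\M^2$ such that
\begin{itemize}
\item[(i)] $\M^\circ$ is $\Z^2$-periodic and $\varepsilon$-close to $G^\circ$;
\item[(ii)] $\M^j$ is $b_j$-periodic, is $\varepsilon$-close to $G^j$, and coincides with $\M^\circ$ for $x_2-c_jx_1>2$;
\item[(iii)] outside a bounded set, $\M^\bullet$ coincides with a medium $\varepsilon$-close to $G^\bullet$, and it coincides with $\M^j$ for $x_2>0$, $c_jx_1>-3$.
\end{itemize}
The corresponding operators are $A^\bullet,A^\circ,A^j$. Nothing is required near the vertex. Examples (a) and (c) are $\varepsilon$-corners, and so is the part of $\Omega^\circ$ occupying the cells indexed by $\mathcal Q$, which is the region between the walls in (b). The walls can be made smooth by enlarging the domain slightly and periodically.

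For small $\varepsilon$, the segment
\[
I=[4\pi^2+1,\,4\pi^2+4]
\]
lies in a pass band of $A^\circ$ and in the essential spectrum of $A^\bullet$. Given $\delta>0$, we prove that for all sufficiently small $\varepsilon$ there is a Cantor set $D\subset I$ with $|I\setminus D|<\delta$, determined by the double-periodic medium alone, with the following properties.

\begin{itemize}
\item \emph{Absence of radiation} (Theorem \ref{T1}). No $\varepsilon$-corner has absolutely continuous spectrum in $D$. For almost every $\lambda\in D$, problem \eqref{P} has an exponentially decaying solution for every compactly supported $f$.
\item \emph{Dense point spectrum} (Theorem \ref{T2}). Add to a connected $\varepsilon$-corner two small smooth potentials, one periodic along a side and one compactly supported. For almost all values of the two coupling constants, the spectrum in $D$ is pure point and the eigenvalues are dense in $D$. A further exponentially localized perturbation of rank one can produce singular continuous spectrum (Theorem \ref{T3}).
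\item \emph{Failure of limiting absorption} (Theorem \ref{T4}). For every $\varepsilon$-corner, and also in example (b), the resolvent is unbounded near each point of $D$ in every polynomially weighted norm.
\end{itemize}

\subsection{Preliminary discussion}

Cardone, Nazarov and Taskinen \cite{CNT} found the essential spectrum of double-periodic media with semi-infinite inclusions, including broken and branching ones, and left the point spectrum open. Cardone, Durante and Nazarov \cite{CDN} then posed radiation conditions for a semi-infinite inclusion and proved that they give a Fredholm operator of index zero. They work below the spectrum of the surrounding medium, and they list inclusions with several outlets among the possible generalizations. It is natural to ask whether a theory of outgoing waves exists for such structures at all frequencies, apart from thresholds.

Inside the pass bands, the known positive results concern simpler geometries. These include purely periodic media under assumptions on the Fermi surface \cite{MT,Ma}, half-crystals \cite{DS}, periodic layers \cite{KL}, and the junction of an open and a closed waveguide \cite{Ki}. See \cite{AFJ} for the difficulties that arise already with two periodic half-planes. In these settings the limiting absorption principle is the usual source of radiation conditions. Our results show that this approach cannot cover non-parallel inclusions in general: the exceptional frequencies may fill nearly all of a segment in a band.

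Embedded eigenvalues of locally perturbed periodic operators are tied to reducibility of the Fermi surface \cite{KV,Sh}. The eigenvalues found here have another origin. For $\lambda\in I$ the Fermi curve has two open branches, and all group velocities are nearly horizontal. A wave packet in the quadrant therefore hits the two sides alternately, for ever. Each reflection preserves the quasi-momentum along the side, and two successive reflections define a diffeomorphism of a circle. When this map is conjugate to a rotation, the packet does not drift away from the vertex. Positive commutator methods are known to be delicate for non-quadratic dispersion laws, cf.\ \cite{De}, and such trapped rays are an obstruction to them.

The set $G^\bullet$ is a disjoint union of rectangles, so its spectrum is trivially pure point. The question is what remains when the channels are coupled. The coupling does not decay, and it is not small on the scale of the level spacing in the long rectangles. The answer involves small divisors.

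Several ideas come from earlier work. Circle maps govern the Dirichlet problem for the vibrating string \cite{Jo,Ar} and internal waves in a bounded basin \cite{DWZ,CL}. The closest analogue of our localization theorem is the result of Colin de Verdi\`ere and Li \cite{CL} on smooth solvability at Diophantine rotation numbers. Functional equations on a dispersion curve are classical for random walks in a quadrant \cite{FIM}. The measure estimate in Section \ref{s32} follows Herman \cite{He}, the use of spectral averaging follows \cite{SW,CH}, and the truncated weight in Section \ref{s41} is taken from \cite{CDN}. We know of no earlier example of eigenvalues dense in a set of positive measure for a connected medium of this piecewise periodic type.

\subsection{Structure of the paper}

Section 2 constructs the Floquet waves and their reflections for complex quasi-momenta. Section 3 studies the return map and defines $D$. Section 4 proves the localization theorem. Section 5 draws the conclusions about the spectrum and the resolvent, and ends with the questions that remain open.

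\section{Model problems}

\subsection{Comparison with disjoint channels}

We write $|x|=\max(|x_1|,|x_2|)$, $\langle x\rangle=1+|x|$ and $\Sigma_r=\{q\in\C:|\im q|<r\}$. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\R^2)$. The symbol $o(1)$ denotes quantities that tend to zero with $\varepsilon$, uniformly in the media and the parameters. We always assume $\varepsilon$ small enough.

A \emph{solution} of $(A-\lambda)u=f$ is a weak solution of \eqref{P} such that $\eta u\in H_0^1(\Omega)$ for all $\eta\in C_c^\infty(\R^2)$. By the Caccioppoli inequality, exponentially weighted $L^2$ bounds for $u$ and $f$ imply the same bounds for $\nabla u$. If $u$ and $w$ solve the same homogeneous problem near the support of $\eta$, then
\begin{equation}\label{Green}
\int(w\nabla u-u\nabla w)\cdot\nabla\eta\,dx=0 .
\end{equation}

Fix $\Gamma=50$ and $\mu=8\Gamma^2$. For a medium $\varepsilon$-close to $G$, let $R=(A+\mu)^{-1}$, and let $R_G$ be the same resolvent of the Dirichlet Laplacian in $G$.

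\begin{lemma}\label{L1}
If $f$ is supported in $\overline{\square_{\m'}}$, then
\[
\|Rf;H^1(\square_\m)\|\le Ce^{-\Gamma|\m-\m'|}\|f\|,\qquad
\|(R-R_G)f;H^1(\square_\m)\|\le o(1)\,e^{-\Gamma|\m-\m'|}\|f\| .
\]
\end{lemma}

\textbf{Proof.} Let $u=Rf$, and let $\Psi$ be bounded with $|\nabla\Psi|\le2\Gamma$. Testing the equation with $e^{2\Psi}u$ gives
\[
\|\nabla(e^\Psi u)\|^2+4\Gamma^2\|e^\Psi u\|^2\le\re(e^\Psi f,e^\Psi u).
\]
This proves the first estimate, even with $2\Gamma$ in place of $\Gamma$, for both $R$ and $R_G$. It therefore suffices to show that $\|R-R_G\|_{L^2\to H^1}=o(1)$.

Let $\mathfrak a$ be the form of $A+\mu$, $u_0=R_Gf$ and $v=Rf-u_0\in H_0^1(\Omega)$. The components of $G$ are strips, half-strips or rectangles. Hence $\|u_0;H^2(G)\|\le C\|f\|$, and integration by parts yields
\[
\mathfrak a(v,v)=(f,v)_{\R^2\setminus G}-(\partial_nu_0,v)_{\partial G}-(Vu_0,v)_G .
\]
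Closeness and the embedding $H^1(\square_\m)\subset L^4(\square_\m)$ give $\|v;L^2(\R^2\setminus G)\|^2\le C\varepsilon^{1/2}\mathfrak a(v,v)$. The multiplicative trace inequality on the outer side of $\partial G$ then gives $\|v;L^2(\partial G)\|^2\le C\varepsilon^{1/4}\mathfrak a(v,v)$. Thus $\mathfrak a(v,v)^{1/2}\le C\varepsilon^{1/8}\|f\|$. $\boxtimes$

\medskip
By the Schur test, $R$ is bounded and $R-R_G$ is $o(1)$ as maps from $L^2$ to $H^1$ with any weight $e^\Psi$ whose exponent has Lipschitz constant at most $45$. For functions with such growth, a cut-off argument shows that
\begin{equation}\label{LS}
(A-\lambda)u=f\iff u=R(zu+f),\qquad z=\lambda+\mu .
\end{equation}

Let $\Pi=\R\times(-\frac12,\frac12)$, and let $X_{\pm8}$ be the space with norm $\|e^{\pm8|x_1|}u;L^2(\Pi)\|$. Given $b\in\{e_2,b_1,b_2\}$ and $\zeta\in\Sigma_{25}$, we extend $u\in X_{\pm8}$ to the plane by $u(x+b)=e^{i\zeta}u(x)$. For a $b$-periodic medium, $R$ then induces an operator $R(\zeta)$ from $X_{\pm8}$ to the corresponding weighted $H^1$ space. It is holomorphic and $2\pi$-periodic in $\zeta$, and $R(\zeta)=R_G+o(1)$. Here $R_G$ does not depend on $\zeta$, because $\Pi$ contains only the channel $S_0$.

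\subsection{Floquet waves}

Put $p=\sqrt{\lambda-4\pi^2}$, so that $p\in[1,2]$ on $I$. Fix a complex neighbourhood $\mathcal I$ of $I$ in which $\frac12<\re p<\frac52$ and $|\im p|<\frac1{100}$. In $S_0$, separation of variables gives the equation $-y''-p^2y=f$ for the mode $\cos2\pi x_2$, and equations $-y''+\kappa^2y=f$ with $\re\kappa>10$ for all other modes. The propagating waves are $w^0_\pm=e^{\pm ipx_1}\cos2\pi x_2$.

Fix a smooth function $\theta(x_1)$ with $\theta=0$ for $x_1\le-1$ and $\theta=1$ for $x_1\ge1$. Define the bilinear flux form
\[
Q(u,w)=\int_{\R^2}(w\,\partial_1u-u\,\partial_1w)\,\theta'(x_1)\,dx,
\]
and let $Q_\Pi$ be the same integral over $\Pi$. We shall also use the functional
\[
\ell(u)=\int_{\square_0\cap S_0}u\cos2\pi x_2\,dx .
\]
Note that $\ell(w^0_+)=\ell(w_-^0)\ne0$.

\begin{lemma}\label{L2}
For $q\in\Sigma_{25}$ and $\lambda\in\mathcal I$, the equation $(A^\circ-\lambda)w=0$ has solutions $w_\pm(q)$, holomorphic in $(q,\lambda)$ and $2\pi$-periodic in $q$, such that $\ell(w_\pm)=\ell(w^0_\pm)$ and
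\begin{gather*}
w_\pm(x+e_2)=e^{iq}w_\pm(x),\qquad w_\pm(x+e_1)=e^{ip_\pm(q,\lambda)}w_\pm(x),\\
p_\pm=\pm p+o(1),\qquad w_\pm=w^0_\pm+o(1)\ \text{ in }H^1(\square_0).
\end{gather*}
The numbers $p_\pm$ are real for real $q,\lambda$. Moreover, for $f\in X_{-8}$ and $a_\pm\in\C$ the problem
\begin{equation}\label{Gr}
(A^\circ-\lambda)u=f,\qquad u(x+e_2)=e^{-iq}u(x),\qquad Q_\Pi(u,w_\pm(q))=a_\pm
\end{equation}
has a unique solution $u\in X_{-8}$, and the solution operator is holomorphic and periodic in $q$.
\end{lemma}

\textbf{Proof.} Let $\tau u=u(\cdot+e_1)$ and consider
\[
X_{-8}\ni u\mapsto\big(u-zR(q)u,\ \ell(u),\ \ell(\tau u)\big)\in X_{-8}\times\C^2 .
\]
With $R_G$ in place of $R(q)$ this is an isomorphism. Indeed, $u-zR_Gu=F$ means that $u-F$ solves the Dirichlet problem in $S_0$ with right-hand side $zF$. The higher modes are uniquely solvable since $\re\kappa>10$. The first mode is solvable by variation of constants, up to a combination of $w^0_\pm$, and this combination is fixed by the two functionals because $e^{ip}\ne e^{-ip}$. By Lemma \ref{L1}, the map is an isomorphism for small $\varepsilon$, and its inverse is holomorphic and differs from the limit one by $o(1)$.

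The solutions of the homogeneous problem thus form a two-dimensional space, invariant under $\tau$. In the coordinates $\ell(u),\ell(\tau u)$, the matrix of $\tau$ is $o(1)$-close to a matrix with the distinct eigenvalues $e^{\pm ip}$. Its eigenvectors give $w_\pm$.

We have $Q_\Pi(w^0_\pm,w^0_\pm)=0$ and $Q_\Pi(w^0_\pm,w^0_\mp)=\pm ip/2$. So the matrix of $Q_\Pi$ between $w_\pm(-q)$ and $w_\pm(q)$ is invertible, which proves the statement on \eqref{Gr}. For real $q,\lambda$, the flux $Q_\Pi(w_\pm,\overline{w_\pm})$ is non-zero. By \eqref{Green} it does not change under $\tau$, while $\tau$ multiplies it by $|e^{ip_\pm}|^2$. Hence $p_\pm$ is real. $\boxtimes$

\medskip
Thus every $\lambda\in I$ admits bounded Floquet waves with non-zero energy flux. Cutting them off in large squares inside the quadrant shows that $I\subset\sigma(A^\circ)\cap\sigma_{\rm ess}(A^\bullet)$.

\subsection{Reflection from a side}

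The Floquet exponent of $w_\pm(q)$ along $b_j$ is $\zeta_{j\pm}(q)=q+c_jp_\pm(q,\lambda)$. These maps are $o(1)$-close to translations, so they have holomorphic inverses in slightly narrower strips. Put
\begin{equation}\label{gj}
g_j=\zeta_{j-}^{-1}\circ\zeta_{j+},\qquad g_j(q)=q+2c_jp+o(1).
\end{equation}
Then $w_+(q)$ and $w_-(g_j(q))$ have the same exponent along $b_j$. Let $\chi_j$ be a smooth function of $x_2-c_jx_1$ which vanishes when this variable is at most $3$ and equals $1$ when it is at least $4$.

\begin{lemma}\label{L3}
For $q\in\Sigma_{23}$ and $\lambda\in\mathcal I$, the equation $(A^j-\lambda)\Phi=0$ has a solution
\begin{equation}\label{Phi}
\Phi_j(q)=\chi_j\big(w_+(q)+r_j(q)\,w_-(g_j(q))\big)+v_j(q),\qquad r_j=-1+o(1),
\end{equation}
holomorphic in $(q,\lambda)$ and periodic in $q$, such that
\begin{align}
\|v_j(q);H^1(\square_\m)\|&\le C\exp\big(-m_2\im q+\tfrac1{10}|m_2|-8|m_2-c_jm_1|\big),\label{bv}\\
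\|\Phi_j(q);H^1(\square_\m)\|&\le C\exp\big(-m_2\im q+\tfrac15m_2-8(|\m|-m_2)\big)
\quad\text{if }m_2\ge0,\ c_jm_1\ge-2.\label{bPhi}
\end{align}
\end{lemma}

\textbf{Proof.} For $\zeta\in\Sigma_{24}$ put $w_{j\pm}=\chi_jw_\pm(\zeta_{j\pm}^{-1}(\zeta))$ and $f_{j\pm}=(A^j-\lambda)w_{j\pm}$. The function $f_{j\pm}$ comes from the commutator with $\chi_j$. It is supported in a fixed bounded part of $\Pi$ and is $o(1)$-close in $L^2$ to its limit value. Given $f\in X_8$, we look for $(v,r)\in X_8\times\C$, with $v$ extended along $b_j$ with exponent $\zeta$, such that
\begin{equation}\label{rad}
(A^j-\lambda)(v+rw_{j-})=f .
\end{equation}
By \eqref{LS} this reads $v-zR(\zeta)v+rR(\zeta)f_{j-}=R(\zeta)f$.

In the limit, the left-hand side is an isomorphism $X_8\times\C\to X_8$. As in Lemma \ref{L2}, this reduces to the Dirichlet problem in the half-strip $S_0\cap G^j$. The higher modes are uniquely solvable. For the first mode we integrate from infinity, and then choose $r$ to meet the condition at $x_1=0$. Hence \eqref{rad} is uniquely solvable for small $\varepsilon$, and its solution is holomorphic and $o(1)$-close to the limit one.

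Take $f=-f_{j+}$ and $\zeta=\zeta_{j+}(q)$. This gives \eqref{Phi}, the limit solution being $w^0_+-w^0_-$. The imaginary parts of $p_\pm$, $\zeta-q$ and $g_j(q)-q$ are less than $\frac1{10}$ in modulus. So \eqref{bv} follows from $v\in X_8$, and \eqref{bPhi} follows from \eqref{Phi}, since $\chi_j=0$ in the cells with $c_jm_1>m_2$. $\boxtimes$

\medskip
Fix a function $\psi\in C_c^\infty((-1,0)\times(-\frac14,\frac14))$ with $0\le\psi\le1$ and $\psi\not\equiv0$.

\begin{lemma}\label{L4}
On $I$, the spectral measure of $\psi$ for the operator $A^1$ has a density bounded below by a constant $c>0$.
\end{lemma}

\textbf{Proof.} Let $\zeta$ be real. The exponent of $w_{1-}$ along $e_1$ is real for real $\lambda$, and its $\lambda$-derivative is $-1/(2p)+o(1)<0$. Thus $w_{1-}$ decays as $x_1\to-\infty$ if $\im\lambda>0$ is small. The solution $u_\zeta=v+rw_{1-}$ of \eqref{rad} with $f=\psi$ is then square integrable in $\Pi$, and the Gelfand transform along $b_1$ gives
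\[
((A^1-\lambda)^{-1}\psi,\psi)=\frac1{2\pi}\int_0^{2\pi}(u_\zeta,\psi)_\Pi\,d\zeta .
\]
The right-hand side is holomorphic in $\mathcal I$. For $\lambda\in I$, the Green function of the half-line shows that its imaginary part equals
\[
\frac4p\Big(\int\psi\,\sin px_1\,\cos2\pi x_2\,dx\Big)^2+o(1).
\]
The integrand has one sign, because $p\le2<\pi$. Stone's formula completes the proof. $\boxtimes$

\section{The return map}

\subsection{Reduction to a rotation}

Two successive reflections are described by
\begin{equation}\label{phi}
\phi=g_2^{-1}\circ g_1=q+4p+o(1),\qquad \rho=\frac{r_1}{r_2\circ\phi}=1+o(1).
\end{equation}
The functions $\phi-q$ and $\log\rho$ are holomorphic in $\Sigma_{20}\times\mathcal I$ and periodic in $q$. For $\lambda\in I$, Lemma \ref{L2} and the Cauchy estimates show that $\phi(\cdot,\lambda)$ is the lift of a circle diffeomorphism, with $\partial_\lambda\phi=2/p+o(1)$. Its rotation number $\alpha(\lambda)=4p+o(1)$ is continuous and depends only on $\M^\circ$.

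For $\gamma>0$ let $\mathcal D_\gamma=\{\alpha\in\R:|e^{in\alpha}-1|\ge\gamma n^{-2}\text{ for all }n\ge1\}$. This set is closed and nowhere dense, and $|[4,8]\setminus\mathcal D_\gamma|\le C\gamma$. We use Arnold's theorem \cite{Ar}, \cite[\S12]{Ar2} in the following form.

\begin{quote}
\emph{For any $\gamma,d>0$ there is $d'>0$ with the following property. Let $\phi-q$ be holomorphic and $2\pi$-periodic in $\Sigma_{20}$ and real on $\R$. Suppose that the rotation number $\alpha$ of $\phi$ lies in $\mathcal D_\gamma$ and that $|\phi(q)-q-\alpha|<d'$ in $\Sigma_{20}$. Then $h\circ\phi=h+\alpha$ for some $h$ such that $h-q$ is holomorphic and periodic in $\Sigma_8$, real on $\R$, and less than $d$ in modulus.}
\end{quote}

Fix $\gamma$ and put $D_0=\{\lambda\in I:\alpha(\lambda)\in\mathcal D_\gamma\}$. For $\lambda_0\in D_0$ we obtain a conjugacy $h=q+o(1)$. The unique invariant probability measure of the circle map is $dh/2\pi$, and we set
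\[
\beta(\lambda_0)=\frac1{2\pi}\int_0^{2\pi}\log\rho(q,\lambda_0)\,dh(q)\in\C .
\]

\begin{lemma}\label{L5}
Let $\lambda_0\in D_0$ and $L\ge0$. There are polynomials $\alpha_L(\lambda)$, $\beta_L(\lambda)$, $h_L(q,\lambda)$, $k_L(q,\lambda)$ in $\lambda$, where $h_L-q$ and $k_L$ are holomorphic and periodic in $q$ in a neighbourhood of $\overline{\Sigma_6}$, such that $h_L(\cdot,\lambda_0)=h$ and
\begin{equation}\label{NF}
\begin{aligned}
h_L\circ\phi-h_L&=\alpha_L+O(|\lambda-\lambda_0|^{L+1}),\\
\log\rho+k_L\circ\phi-k_L&=\beta_L+O(|\lambda-\lambda_0|^{L+1})
\end{aligned}
\end{equation}
uniformly in $\Sigma_6$ for complex $\lambda\to\lambda_0$. We have $\alpha_L(\lambda_0)=\alpha(\lambda_0)$, $\beta_L(\lambda_0)=\beta(\lambda_0)$ and, if $L\ge1$, $\alpha_L'(\lambda_0)=2/p+o(1)$.
\end{lemma}

\textbf{Proof.} Both relations have the form $F+k\circ\phi-k=c(\lambda)$, with $F=\phi-q$ or $F=\log\rho$. In the variable $y=h(q)\in\Sigma_7$, the map $\phi$ becomes $y+\alpha(\lambda_0)+O(\lambda-\lambda_0)$. Expand in powers of $\lambda-\lambda_0$. The coefficients of order $l$ must satisfy
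\[
k^{(l)}(y+\alpha(\lambda_0))-k^{(l)}(y)=c^{(l)}-F^{(l)}(y),
\]
where $F^{(l)}$ is holomorphic in $\Sigma_7$ and is determined by the previous steps. Take for $c^{(l)}$ the mean of $F^{(l)}$. Since $\alpha(\lambda_0)\in\mathcal D_\gamma$, the Fourier series of $k^{(l)}$ converges in $\Sigma_7$. Taylor's formula gives \eqref{NF}. The first-order equation shows that $\alpha_L'(\lambda_0)$ is the mean of $h'(\phi)\,\partial_\lambda\phi$, which is $2/p+o(1)$. $\boxtimes$

\subsection{The non-resonant frequencies}\label{s32}

Let $D$ be the support of Lebesgue measure restricted to the compact set $D_0$. Then $|D|=|D_0|$, and every non-empty relatively open part of $D$ has positive measure. Put
\begin{equation}\label{K}
K=\{\lambda\in D:\ |1-e^{\beta(\lambda)+in\alpha(\lambda)}|\ge n^{-2}\text{ for all large positive integers }n\}.
\end{equation}
The set $K$ depends on $\M^\circ,\M^1,\M^2$, but not on the medium near the vertex.

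\begin{lemma}\label{L6}
The set $D$ is nowhere dense, $|I\setminus D|\le C\gamma+o(1)$, and $|D\setminus K|=0$.
\end{lemma}

\textbf{Proof.} For real $\lambda$, integrate \eqref{NF} with $L=1$ against an invariant probability measure of $\phi(\cdot,\lambda)$. This gives
\begin{equation}\label{diff}
\alpha(\lambda)=\alpha_1(\lambda)+O(|\lambda-\lambda_0|^2)\quad(\lambda\in I),\qquad
\beta(\lambda)=\beta_1(\lambda)+O(|\lambda-\lambda_0|^2)\quad(\lambda\in D_0).
\end{equation}
So $\alpha$ is differentiable at every point of $D_0$, with derivative $2/p+o(1)>\frac12$. Since $\mathcal D_\gamma$ contains no interval, neither does $D_0$. Further,
\[
4-C\gamma-o(1)\le|\alpha(D_0)|\le\int_{D_0}\alpha'\,d\lambda=\int_{D_0}\frac2p\,d\lambda+o(1).
\]
As $\int_I2p^{-1}d\lambda=4$ and $2/p\ge1$, the bound for $|I\setminus D|$ follows.

By \eqref{diff}, $D$ is a countable union of sets $E$ on each of which $\beta$ is Lipschitz and $|\alpha(\lambda)-\alpha(\lambda')|\ge\frac12|\lambda-\lambda'|$. For large $n$, the function $n\alpha+\im\beta$ expands distances in $E$ by a factor of at least $n/4$, and its values lie in an interval of length $O(n)$. If the inequality in \eqref{K} fails, this function is within $Cn^{-2}$ of $2\pi\Z$. That happens on $O(n)$ subsets of $E$, each of diameter $O(n^{-3})$. The Borel--Cantelli lemma gives $|E\setminus K|=0$. $\boxtimes$

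\medskip
Given $\delta>0$, we now fix $\gamma$ and then take $\varepsilon$ so small that $|I\setminus D|<\delta$ and all the preceding statements hold for $2\varepsilon$-corners.

\section{Localization}

\subsection{A weighted estimate}\label{s41}

Throughout Sections \ref{s41} and \ref{s42}, $\lambda\in I$ and $u$ is a solution of
\begin{equation}\label{u}
(A^\bullet-\lambda)u=f,\qquad f\in L^2\text{ compactly supported},\qquad e^{-|x|}u\in L^2 .
\end{equation}
We first show that decay near the axis of the quadrant implies decay everywhere. Let $\Xi=(-1,1)\times(0,\infty)$.

\begin{lemma}\label{L7}
If $e^{2x_2}u\in L^2(\Xi)$, then $e^{|x|}u\in L^2$.
\end{lemma}

\textbf{Proof.} After cutting off $u$ near the vertex, which changes $f$ on a compact set, we may assume that the medium is $\varepsilon$-close to $G=G^\bullet$. On each rectangle $G\cap S_m$, a solution of the Dirichlet problem $(-\Delta-\lambda)u_0=F$ satisfies
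\begin{equation}\label{rect}
\|e^{-|x_1|}u_0;L^2(S_m)\|\le C\big(\|e^{-|x_1|}F;L^2(S_m)\|+\|u_0;L^2(S_m\cap\Xi)\|\big),
\end{equation}
with $C$ independent of $m$. For the first mode this follows from variation of constants starting at $x_1=0$ and Young's inequality. For the other modes it follows from $\kappa>10$.

Put $u_0=R_G(zu+f)$. By \eqref{LS},
\[
u-u_0=(R-R_G)(zu+f),\qquad(-\Delta-\lambda)u_0=f+z(u-u_0)\ \text{ in }G .
\]
We use the exponent $\Psi_N=2\min(|x|,2N-|x|)-|x_1|$, for which $e^{\Psi_N}u\in L^2$. Its Lipschitz constant is at most $3$, so
\[
\|e^{\Psi_N}(u-u_0)\|\le o(1)\big(\|e^{\Psi_N}u\|+\|e^{\Psi_N}f\|\big).
\]
On each rectangle, $\Psi_N+|x_1|$ varies by at most $1$. Summing the squares of \eqref{rect} with the corresponding factors and absorbing the small term, we get
\[
\|e^{\Psi_N}u\|\le C\big(\|e^{\Psi_N}f\|+\|e^{2x_2}u;L^2(\Xi)\|\big)
\]
with $C$ independent of $N$. It remains to let $N\to\infty$ and use $2|x|-|x_1|\ge|x|$. $\boxtimes$

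\subsection{The equation for the amplitudes}\label{s42}

Choose $N_0\ge10$ so that the bounded set in (iii) and the support of $f$ lie in $\{|x|<N_0-1\}$. Let $\chi(x_2)$ be smooth, with $\chi=0$ for $x_2\le N_0$ and $\chi=1$ for $x_2\ge N_0+1$. The \emph{amplitudes}
\[
a_\pm(q)=Q(\chi u,w_\pm(q))
\]
are periodic and, by \eqref{u}, holomorphic for $1<\im q<20$.

\begin{lemma}\label{L8}
If $\lambda\in K$, then $a_\pm$ extend holomorphically to $-3<\im q<20$, and $e^{2x_2}u\in L^2(\Xi)$.
\end{lemma}

\textbf{Proof.} Let $\theta_1=\theta$ and $\theta_2=1-\theta$. Near the support of $\chi\theta_j$, both $u$ and $\Phi_j(q)$ solve the homogeneous problem in $\M^j$. If $\im q>\frac32$, then \eqref{bPhi} and \eqref{u} show that their products are integrable there. Hence \eqref{Green} holds with $\eta=\chi\theta_j$:
\[
c_jQ(\chi u,\Phi_j(q))=-\int\theta_j\chi'\,(\Phi_j\partial_2u-u\,\partial_2\Phi_j)\,dx .
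\]
The last integral is taken over $N_0\le x_2\le N_0+1$, and by \eqref{bPhi} it is holomorphic in all of $\Sigma_{20}$. By \eqref{bv}, $Q(\chi u,v_j(q))$ is holomorphic in $\Sigma_6$. Substituting \eqref{Phi}, we obtain
\begin{equation}\label{two}
a_+(q)+r_j(q)\,a_-(g_j(q))=F_j(q),\qquad\tfrac32<\im q<6,
\end{equation}
where $F_j$ is periodic and holomorphic in $\Sigma_6$.

Take \eqref{two} with $j=1$ at $q$ and with $j=2$ at $\phi(q)$. Eliminating $a_-$ gives
\begin{equation}\label{coh}
a_+-\rho\,(a_+\circ\phi)=F:=F_1-\rho\,(F_2\circ\phi),\qquad2<\im q<5,
\end{equation}
and $F$ is holomorphic in $\Sigma_5$. Lemma \ref{L5} with $\lambda_0=\lambda$ gives $\rho=e^{\beta+k-k\circ\phi}$. The functions $Y=(e^{-k}a_+)\circ h^{-1}$ and $Z=(e^{-k}F)\circ h^{-1}$ therefore satisfy
\[
Y(y)-e^\beta Y(y+\alpha)=Z(y),\qquad\im y=3 .
\]
For the coefficients of $e^{iny}$ this means $(1-e^{\beta+in\alpha})Y_n=Z_n$. We have $|Z_n|\le Ce^{-4|n|}$, so \eqref{K} gives $|Y_n|\le Cn^2e^{-4n}$ for large positive $n$. The part of the series with $n<0$ converges for all $\im y\le3$. Thus $Y$ extends to $\im y>-4$, and $a_+$ extends to $\im q>-\frac72$. By \eqref{two}, $a_-$ extends to $\im q>-3$.

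To recover $u$, let $\xi$ be a smooth function on $\R$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $v=\chi(x_2)\,\xi(|x_1|-x_2/2)\,u$. The medium coincides with $\M^\circ$ near the support of $v$. The function $f^\circ=(A^\circ-\lambda)v$ vanishes outside a compact set and the region $x_2/2\le|x_1|\le x_2$. Hence $e^{3x_2-8|x_1|}f^\circ\in L^2$. Consider the transforms
\[
\widehat v(q)=\sum_me^{imq}v(\cdot+me_2),\qquad\widehat f^\circ(q)=\sum_me^{imq}f^\circ(\cdot+me_2).
\]
As functions with values in $X_{-8}$, the first is holomorphic for $\im q>1$ and the second for $\im q>-3$. Since $v=\chi u$ for $|x_1|\le5$, the function $\widehat v(q)$ solves \eqref{Gr} with data $\widehat f^\circ(q)$ and $a_\pm(q)$. By Lemma \ref{L2} it extends holomorphically to $\im q>-3$. Its Fourier coefficients $v(\cdot+me_2)$ are therefore $O(e^{-5m/2})$ in $X_{-8}$. $\boxtimes$

\subsection{Absence of radiation}

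\begin{theorem}\label{T1}
For every $\delta>0$ there is $\varepsilon>0$ such that the following holds for every $\varepsilon$-corner. The Cantor set $D\subset I$ satisfies $|I\setminus D|<\delta$, its subset $K$ has full measure in $D$, and:
\begin{enumerate}
\item for $\lambda\in K$, every solution of \eqref{u} satisfies $e^{|x|}u\in L^2$;
\item the spectrum of $A^\bullet$ in $K$ is pure point, and the absolutely continuous spectral projection of $D$ is zero;
\item for almost every $\lambda\in D$ and all compactly supported $f\in L^2$, the two limits $(A^\bullet-\lambda\mp i0)^{-1}f$ exist in the norm $\|\langle x\rangle^{-2}\cdot\|$, coincide, and define a solution $u$ with $e^{|x|}u\in L^2$.
\end{enumerate}
\end{theorem}

\textbf{Proof.} The first assertion follows from Lemmas \ref{L7} and \ref{L8}. Let $P$ be the spectral measure of $A^\bullet$ and $T=\langle x\rangle^{-2}$. The kernel of $R$ is dominated by that of the free resolvent, so $TP(J)$ is a Hilbert--Schmidt operator for every bounded interval $J$.

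For the second assertion we repeat the usual argument on eigenfunction expansions, cf.\ \cite[\S C.5]{Si}. Let $f$ be compactly supported. The vector measure $B\mapsto TP(B)f$ has bounded variation on $I$, so it has a density $Tu_\lambda$ with respect to $(P(\cdot)f,f)$. For almost every $\lambda$ with respect to this measure, $(u_\lambda,f)=1$ and $u_\lambda=zRu_\lambda$. If such a $\lambda$ lies in $K$, then $u_\lambda$ is an eigenfunction by the first assertion. Hence $K$ carries no continuous spectrum. The set $D\setminus K$ is Lebesgue null.

For a Hilbert--Schmidt operator $S$, the operators $S(A^\bullet-\lambda\mp i\tau)^{-1}S^*$ converge in norm as $\tau\downarrow0$ for almost every $\lambda$ \cite[Thm.\ 6.1.9]{Ya}. Apply this with $S=TP(J)$, where $J$ is a neighbourhood of $I$. The two limits in the third assertion then exist and are polynomially bounded solutions. They decay if $\lambda\in K$, and they coincide if $\lambda$ is not an eigenvalue. $\boxtimes$

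\section{The spectrum and the limiting absorption principle}

\subsection{Dense point spectrum}

Theorem \ref{T1} does not yet say that $D$ carries any spectral mass. Let $\M^\bullet$ be an $\varepsilon$-corner with connected $\Omega^\bullet$. Take any $U\in C_c^\infty(\Omega^\bullet)$ with $U\ge0$, $U\not\equiv0$, and put
\[
\psi_m=\psi(\cdot-mb_1),\qquad W=\sum_{m\ge1}\psi_m^2,\qquad A_{s,t}=A^\bullet+sU+tW,\qquad0<s,t<\varepsilon .
\]
These are operators of $2\varepsilon$-corners with the same $\M^\circ$, and so with the same $D$. The set $K=K_t$ and the half-plane operator $A^1_t$ depend on $t$ only.

\begin{theorem}\label{T2}
For almost every $(s,t)$, the spectrum of $A_{s,t}$ in $D$ is pure point, its eigenvalues in $D$ are dense in $D$, and the corresponding eigenfunctions satisfy $e^{|x|}u\in L^2$. In particular, the closure of the set of eigenvalues embedded in $I$ has measure greater than $|I|-\delta$.
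\end{theorem}

\textbf{Proof.} We use the spectral averaging estimate \cite[\S4]{CH}. If $H$ is self-adjoint, $W\ge0$ is bounded and $P_t$ is the spectral measure of $H+tW$, then for every Borel set $B$
\begin{equation}\label{SA}
\int_0^1\|P_t(B)W^{1/2}f\|^2\,dt\le C|B|\,\|f\|^2
\end{equation}
with an absolute constant $C$. Let $P_{s,t}$ be the spectral measure of $A_{s,t}$. Since $\beta$ is continuous in $\lambda\in D$ and in $t$, the set $\{(t,\lambda):\lambda\in K_t\}$ is Borel. Fubini's theorem therefore applies below.

First fix $t$ and a null set $B\subset I$. By \eqref{SA} for the parameter $s$, we have $U^{1/2}P_{s,t}(B)=0$ for almost every $s$. If $u$ is in the range of $P_{s,t}(B)$, then $w(x,y)=(\cosh(y\sqrt{A_{s,t}})u)(x)$ vanishes wherever $U(x)>0$. It also solves $(\Delta+\partial_y^2)w=(V+sU+tW)w$ in the connected set $\Omega^\bullet\times\R$. By unique continuation, $u=0$. Hence
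\begin{equation}\label{null}
P_{s,t}(B)=0\quad\text{for almost every }s .
\end{equation}
Taking $B=D\setminus K_t$ and using Theorem \ref{T1}, we see that for almost every $(s,t)$ the spectrum in $D$ is pure point and the eigenfunctions decay as claimed.

Now fix $s$. Let $B$ be a non-empty intersection of $D$ with an open interval having rational endpoints, so that $|B|>0$. Put $\mathcal T=\{t\in(0,\varepsilon):P_{s,t}(B)=0\}$ and
\[
\nu_m(\cdot)=\int_{\mathcal T}\|P_{s,t}(\cdot)\psi_m\|^2\,dt .
\]
Then $\nu_m(B)=0$. Since $\psi_m$ is $W^{1/2}$ applied to the indicator of its support, \eqref{SA} shows that the measures $\nu_m$ have densities bounded uniformly in $m$.

For large $m$, the medium of $A_{s,t}$ coincides with that of $A^1_t$ in the square $|x-mb_1|<m/2$. A cut-off argument gives
\[
((A_{s,t}-\lambda)^{-1}\psi_m,\psi_m)\to((A^1_t-\lambda)^{-1}\psi,\psi),\qquad\im\lambda\ne0 .
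\]
Thus $\nu_m$ converges weakly to the integral $\nu$, over $t\in\mathcal T$, of the spectral measures of $\psi$ for $A^1_t$. Because the densities are uniformly bounded, we may approximate the indicator of $B$ in $L^1$ by continuous functions and conclude that $\nu(B)=\lim\nu_m(B)=0$. On the other hand, Lemma \ref{L4} gives $\nu(B)\ge c|\mathcal T||B|$. So $|\mathcal T|=0$.

For almost every $(s,t)$, each of the countably many sets $B$ therefore has a non-zero spectral projection, and so contains an eigenvalue. $\boxtimes$

\subsection{Singular continuous spectrum}

Point spectrum without isolated points is known to be unstable under perturbations of rank one, cf.\ \cite{DMS}. The results there do not produce continuous spectrum inside a Cantor set, so we give a direct construction.

\begin{theorem}\label{T3}
For almost every $(s,t)$ there are functions $f$ with arbitrarily small $\|e^{|x|}f\|$ such that $A_{s,t}+(\cdot,f)f$ has non-trivial singular continuous spectrum in $D$.
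\end{theorem}

\textbf{Proof.} By Theorem \ref{T2} and \eqref{null}, we may assume that the set $E$ of eigenvalues in $D$ is dense in $D$ and consists of Lebesgue density points of $D$. Consider points $\lambda_1<\kappa_1<\dots<\lambda_N<\kappa_N$ with $\lambda_i\in E$ and $\kappa_i\in D$. By interlacing,
\[
F(\zeta)=\prod_i\frac{\kappa_i-\zeta}{\lambda_i-\zeta}=1+\sum_i\frac{d_i^2}{\lambda_i-\zeta},\qquad d_i>0 .
\]
Let $f=\sum d_iu_i$, where $u_i$ is a normalized eigenfunction for $\lambda_i$. The spectral measure $\nu_f$ of $f$ for the perturbed operator has Borel transform $1-1/F$. It thus consists of atoms of mass $1/F'(\kappa_i)$ at the points $\kappa_i$.

To split the atom at $\kappa_i$, choose $\lambda\in E$ near $\kappa_i$, and then a small $d>0$ with $\lambda\pm d\in D$. This is possible because $\lambda$ is a density point. Multiply $F$ by
\[
\frac{(\lambda-\zeta)^2-d^2}{(\kappa_i-\zeta)(\lambda-\zeta)} .
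\]
The new zeros and poles again interlace. As first $d\to0$ and then $\lambda\to\kappa_i$, the coefficient of the new eigenfunction is $O(d)$ and the old coefficients converge. So $f$ changes arbitrarily little in the norm $\|e^{|x|}\cdot\|$. The masses at $\lambda\pm d$ tend to half of the old mass at $\kappa_i$, and the other masses converge.

Start with $N=1$ and $\kappa_1-\lambda_1$ small, and split all atoms in successive rounds. After round $k$ we may assume that all atoms have mass less than $(2/3)^k$. Then, for some $l_k>0$, every closed interval of length $l_k$ has mass less than $(2/3)^k$. This property is stable under small changes of $f$, since $\nu_f$ depends on $f$ weakly continuously. Making the later changes small enough, we obtain a limit $f\ne0$ of small weighted norm such that $\nu_f$ is carried by $D$ and has no atoms. By Theorem \ref{T1} and the Kato--Rosenblum theorem, $\nu_f$ is singular. $\boxtimes$

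\subsection{Failure of the limiting absorption principle}

The next theorem involves no auxiliary potentials and no exceptional parameters. We say that a medium $(\Omega,V)$ \emph{contains} an $\varepsilon$-corner $(\Omega^\bullet,V^\bullet)$ if, for some $N_0$, the set $\Omega^\bullet\cap\{x_2>N_0-1\}$ is a union of components of $\Omega\cap\{x_2>N_0-1\}$, and $V=V^\bullet$ on it. Every $\varepsilon$-corner contains itself. The domain of example (b) contains the corner between its walls.

\begin{theorem}\label{T4}
Let $\delta$, $\varepsilon$ and $D$ be as in Theorem \ref{T1}, and let $A$ be the operator of a medium containing an $\varepsilon$-corner. For every $\lambda_0\in D$, every complex neighbourhood $\mathcal U$ of $\lambda_0$ and every $N\in\mathbb N$,
\[
\sup_{\lambda\in\mathcal U\setminus\R}\big\|\langle x\rangle^{-N}(A-\lambda)^{-1}\langle x\rangle^{-N}\big\|=\infty .
\]
\end{theorem}

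\textbf{Proof.} Suppose the supremum is finite. Then
\begin{equation}\label{LAP}
\|\langle x\rangle^{-N}y\|\le C\|\langle x\rangle^N(A-\lambda)y\|
\end{equation}
for all exponentially decaying $y$ in the domain of $A$ with $Ay$ exponentially decaying, and for all $\lambda$ near $\lambda_0$; real $\lambda$ are included by continuity. We construct functions that violate \eqref{LAP}.

Apply Lemma \ref{L5} with $L=2N+1$. Since $\alpha_L'(\lambda_0)\ne0$, for each large integer $n$ there is a complex number $\lambda_n=\lambda_0+O(1/n)$ with
\begin{equation}\label{BS}
\beta_L(\lambda_n)+in\alpha_L(\lambda_n)\in2\pi i\Z .
\end{equation}
From now on all functions are taken at $\lambda=\lambda_n$. Define the periodic function
\[
a(q)=\partial_qh_L\,\exp(-k_L-inh_L).
\]
As $h_L=h+O(1/n)$ and $h=q+o(1)$, we have $c\le|a|\le C$ on $\R$ and $|a(q)|\le Ce^{n\im q+n/100}$ in $\Sigma_4$. By \eqref{NF} and \eqref{BS},
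\begin{equation}\label{match}
\phi'\,(a\circ\phi)-\rho\,a=O(n^{-L})\quad\text{on }\R .
\end{equation}

Put $u_j=\int_0^{2\pi}a(q)\Phi_j(q)\,dq$. Shifting the contour to $\im q=\pm3$ and using \eqref{bPhi}, we find, for $m_2\ge0$ and $c_jm_1\ge-2$,
\begin{equation}\label{tail}
\|u_j;H^1(\square_\m)\|\le C\exp\big(-3|m_2-n|+\tfrac1{100}n+\tfrac15m_2-8(|\m|-m_2)\big).
\end{equation}
For $m_2\notin[n/2,2n]$ this is at most $C\exp(-\max(n,m_2)-8(|\m|-m_2))$.

Now let $m_2\in[n/2,2n]$ and $|m_1|\le2$. In these cells $\chi_j=1$, so the terms with $w_+$ in $u_1$ and $u_2$ are equal. In the term of $u_2$ with $w_-$ we substitute $q\mapsto\phi(q)$, which is allowed by Cauchy's theorem. This gives
\[
u_1-u_2=\int_0^{2\pi}\big(\rho a-\phi'\,(a\circ\phi)\big)\,(r_2\circ\phi)\,w_-(g_1(q))\,dq+\int_0^{2\pi}a\,(v_1-v_2)\,dq .
\]
For real $q$ we have $\im g_1(q)=O(1/n)$, so $w_-(g_1(q))$ is bounded in these cells. By \eqref{match} and \eqref{bv},
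\begin{equation}\label{glue}
\|u_1-u_2;H^1(\square_\m)\|\le Cn^{-L}.
\end{equation}

With $\chi$ as in Section \ref{s42} and $N_0$ large and fixed, set $y_n=\chi\,(\theta u_1+(1-\theta)u_2)$. This function decays exponentially and belongs to the domain of $A$. The function $(A-\lambda_n)y_n$ consists of the commutators of $\Delta$ with $\chi$, acting on $u_j$, and with $\theta$, acting on $u_1-u_2$. So \eqref{tail} and \eqref{glue} give
\begin{equation}\label{up}
\|\langle x\rangle^N(A-\lambda_n)y_n\|\le Cn^{N+1/2-L}=Cn^{-N-1/2}.
\end{equation}

It remains to bound $y_n$ from below. Write
\[
u_*=\int_0^{2\pi}a\,\big(w_+(q)+r_1w_-(g_1(q))\big)\,dq=\int_0^{2\pi}\big(a\,w_+(q)+\widetilde a\,w_-(q)\big)\,dq,
\]
where $\widetilde a=(ar_1/g_1')\circ g_1^{-1}$. Up to the factor $2\pi\ell(w^0_+)$, the numbers $\ell(u_*(\cdot+me_2))$ and $\ell(u_*(\cdot+e_1+me_2))$, $m\in\Z$, are the Fourier coefficients of $a+\widetilde a$ and of $e^{ip_+}a+e^{ip_-}\widetilde a$. Since $|a|\ge c$ and $|e^{ip_+}-e^{ip_-}|\ge c$ on $\R$, Parseval's identity bounds the sum of their squared moduli from below, uniformly in $n$. The same shift of contour as in \eqref{tail} shows that the terms with $m\notin[n/2,2n]$ contribute $O(e^{-n})$. In the cells belonging to the other terms, $y_n-u_*=O(n^{-L})$ by \eqref{bv} and \eqref{glue}. Hence $\|y_n;L^2(\{|x|<2n+1\})\|\ge c$, and
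\[
\|\langle x\rangle^{-N}y_n\|\ge cn^{-N}.
\]
Together with \eqref{up}, this contradicts \eqref{LAP} as $n\to\infty$. $\boxtimes$

\subsection{Open questions}

We have not determined the spectral type in $I\setminus D$. On intervals where the return map has hyperbolic periodic orbits, the analogy with \cite{DWZ} suggests absolutely continuous spectrum, carried by waves that escape while bouncing between the sides. We do not know whether the singular continuous spectrum of Theorem \ref{T3} can be produced by a compactly supported potential, or whether the two potentials in Theorem \ref{T2} can be replaced by changes of the holes. Finally, our sides reflect totally. The rows of filled holes studied in \cite{CDN} are penetrable, and for non-parallel rows of that kind the limiting absorption principle in pass bands is not decided by the present results.

\end{document}
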